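\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
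\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Short proofs of sharp Hausdorff--Young inequalities]{Short proofs of the
sharp Hausdorff--Young inequalities for some locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give short proofs of the sharp Hausdorff--Young inequalities
of Wu and Yang. For Kahng's skew-matrix quantum groups, we prove Beckner's
inequality for matrix-valued functions on the line and transfer it to integral
operators. The optimal constant $B_p^{2n+1}$ follows without assuming the sharp
inequality for the Weyl transform and without differential calculus in
noncommutative $L^p$ spaces. For the quantum $E_q(2)$, the real quantum $az+b$
and the extended quantum $SU_q(1,1)$, one argument, free of special functions,
shows that the optimal constant is one. We also recover the absence of
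group-like projections with finite Haar weight.
\end{abstract}

\maketitle

\section{Introduction}

The locally compact quantum groups of Kustermans and Vaes \cite{KuVaes,KV} carry
a Fourier transform $\F_p:L^p(\G)\to L^{p'}(\widehat\G)$, where $1\le p\le2$ and
$p'=p/(p-1)$. Cooney \cite{Cooney} and Caspers \cite{Caspers} showed that its
norm $C_p(\G)$ is at most one. Babenko \cite{Babenko} and Beckner \cite{Beckner}
found that the norm for $\R^d$ is $B_p^d$, where
\[
 B_p=p^{1/(2p)}\,{p'}^{-1/(2p')}<1\qquad(1<p<2).
\]
The same constant was obtained for the Weyl transform by Klein and Russo
\cite{KR} when $p'$ is even, and by Qiu and Xiong \cite{QX} for all $p$. Wu and
Yang extended the method of \cite{QX} to solvable Lie groups \cite{WYLie}.

In \cite{WY}, Wu and Yang determined $C_p(\G)$ for four families of quantum
groups. They proved that $C_p(\G)=B_p^{2n+1}$ for Kahng's quantum groups of
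dimension $2n+1$, and that $C_p(\G)=1$ for the quantum $E_q(2)$, the real quantum
$az+b$ and the extended quantum $SU_q(1,1)$. They also proved that none of these
has a nonzero group-like projection with finite Haar weight. We shall give
simpler proofs of all these statements (Theorems \ref{thm:one}, \ref{thm:gp}
and \ref{thm:kahng}). The further results of \cite{WY} on extremizers and on
projections of infinite weight are not discussed here.

The known proof for Kahng's quantum groups is spread over \cite{QX} and
\cite{WY}. It compares second Fr\'echet derivatives of the $L^{p'}$ norm of a
semifinite algebra by double operator integrals. It then runs two localization
flows, one for the Weyl transform and one for a crossed product. Each flow ends
in a limit which has to be identified by freezing coefficients. Sharpness comes
from the spectra of Gaussian operators.

Our observation is that the whole upper bound follows from one inequality on the
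ordinary real line: Beckner's inequality holds, with the same constant, for
functions with values in matrices normed by the Schatten $p'$-norm (Theorem
\ref{thm:matrix}). Its proof differentiates only functions of finite matrices,
and uses one flow of polynomials whose endpoints are exactly the two sides of the
inequality. A frequency cutoff transfers it to integral operators (Proposition
\ref{prop:kernel}), and this serves both for $\G$ and for $\widehat\G$. For
sharpness we use operators in factored form, so no spectrum is computed.

The flow is Janson's \cite{Janson} continuous version of Beckner's argument; see
also \cite{IV}. The comparison of divided differences in Lemma \ref{lem:local} is
due to Qiu and Xiong \cite[Section 3]{QX}, and we include the short proof for
matrices. The cutoff is a transference argument in the spirit of \cite{CW}. The
passage through a mixed norm, and the concentration of the test functions in the
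central variable, follow \cite[Section 6]{WY}.

The other three quantum groups are treated one at a time in \cite{WY}, through
explicit multiplicative unitaries and $q$-hypergeometric functions. We keep the
test elements of \cite{WY} and the reduction to a fourth moment used there for
$SU_q(1,1)$. We estimate this moment in all three cases at once, using only a
multiplicity bound and the invariance of the Haar weight.

Section 2 collects the standard facts that we quote. Section 3 deals with the
three $q$-deformations. Section 4, which is independent of Section 3, deals with
Kahng's quantum groups.

\section{Preliminaries}

\subsection{Fourier transform}
Let $\G=(\cM,\Delta)$ have left and right Haar weights $\varphi$ and $\psi$, GNS
map $\Lambda$ for $\varphi$, scaling group $\tau$, modular element $\delta$ and
multiplicative unitary $W$. Objects of the dual carry a hat. Put
$\lambda(\omega)=(\omega\otimes\id)(W)$ and $x\varphi=\varphi(\,\cdot\,x)$. If $x$
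is a product of two elements of the Tomita algebra, then
\[
 \widehat\Lambda(\lambda(x\varphi))=\Lambda(x),\qquad
 \F_p(xd^{1/p})=\lambda(x\varphi)\widehat d^{\,1/p'},
\]
where $d$ and $\widehat d$ are the spatial densities of $\varphi$ and
$\widehat\varphi$ \cite{Caspers}. When $|x|$ lies in the centralizer of
$\varphi$, we have $\norm{xd^{1/s}}_s^s=\varphi(|x|^s)$, and likewise for
$\widehat\varphi$. For $\omega\in\cM_*$ and $\varphi(x^*x)<\infty$, the identities
\begin{equation}\label{eq:standard}
 \lambda(\omega)^*\Lambda(x)=\Lambda\bigl((\overline\omega\otimes\id)\Delta(x)\bigr),
 \qquad
 \widehat\nabla^{it}\Lambda(x)=\Lambda(\tau_t(x)\delta^{-it})
\end{equation}
hold, where $\widehat\nabla$ is the dual modular operator \cite{KuVaes,KV}.

\subsection{Group-like projections}\label{sec:gp}
A nonzero projection $P\in\cM$ is group-like if
$\Delta(P)(1\otimes P)=P\otimes P$. This implies $P\otimes P\le\Delta(P)$. Suppose
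in addition that $\varphi(P)<\infty$. By Liu, Wang and Wu
\cite[Section 4]{LWW}, we have $\tau_t(P)=\sigma^\varphi_t(P)=\delta^{it}P=P$, and
$P$ gives equality in the Hausdorff--Young inequality with constant one. In
particular $\sigma_t^\psi(P)=P$, $\psi(P)<\infty$ and $C_p(\G)=1$.

\subsection{Schatten classes}
We write $\norm{\cdot}_r$ for the norm of the Schatten class $\cS^r$ as well as
for that of $L^r$. Two textbook facts are needed.

The first is the Daleckii--Krein formula \cite[Section V.3]{Bhatia}. If
$g\in C^2(\R)$ is real, then $A\mapsto\Tr g(A)$ is $C^2$ on Hermitian matrices,
with gradient $g'(A)$. At $A=\diag(\lambda_i)$,
\begin{equation}\label{eq:DK}
 \frac{d^2}{dt^2}\Big|_{t=0}\Tr g(A+tB)
 =\sum_{i,j}\frac{g'(\lambda_i)-g'(\lambda_j)}{\lambda_i-\lambda_j}\,|B_{ij}|^2,
\end{equation}
where the quotient means $g''(\lambda_i)$ if $\lambda_i=\lambda_j$.

For the second, put $\widehat f(\xi)=\int f(t)e^{-2\pi it\cdot\xi}\,dt$. On
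$L^2(\R^d)$, let $m$ denote multiplication by a function $m$, and let $c(D)$ be
the Fourier multiplier with symbol $c$. The Kato--Seiler--Simon inequality
\cite[Theorem 4.1]{Simon} states that
\begin{equation}\label{eq:KSS}
 \norm{m\,c(D)}_r\le\norm m_r\norm c_r\qquad(2\le r\le\infty).
\end{equation}
If $m,c\ge0$, we may apply it to $m\,c^{1/2}(D)$ with exponent $2r$ and obtain
\begin{equation}\label{eq:mcm}
 \norm{m\,c(D)\,m}_r\le\norm{m^2}_r\norm c_r\qquad(1\le r\le\infty).
\end{equation}

\section{Quantum \texorpdfstring{$E_q(2)$, $az+b$ and $SU_q(1,1)$}{E(2), az+b and SU(1,1)}}

\subsection{Background}
Fix $0<q<1$. We write the standard models of $E_q(2)$ \cite{WorE,Baaj}, $az+b$
\cite{WorAz,Krajczok} and the extended $SU_q(1,1)$ \cite{KK} in a common
notation. Let $I=q^\Z$ in the first two cases and
$I=q^\Z\cup\{-q^{-1},-q^{-2},\dots\}$ in the third. Let $\cH$ have the orthonormal
basis $(\xi_{k,\rho})_{k\in\Z,\rho\in I}$, and put
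\[
 u\xi_{k,\rho}=\xi_{k+1,\rho},\qquad
 \gamma\xi_{k,\rho}=\rho\,\xi_{k+1,\rho},\qquad
 e\xi_{k,\rho}=\sgn(\rho)\,\xi_{k,\rho}.
\]
The normal operator $\gamma$ is usually called $n$ for $E_q(2)$ and $b$ for
$az+b$. The remaining data are as follows.
\[
\begin{array}{lllll}
\toprule
 \G&\cM&\text{second generator}&A&B\\
\midrule
 E_q(2)&L^\infty(\T)\overline\otimes\cB(\ell^2(I))
   &v\xi_{k,\rho}=\xi_{k,\rho/q}&v&v^*\\
 az+b&\cB(\cH)&a\xi_{k,\rho}=q^k\xi_{k,\rho/q}&1&a\\
 SU_q(1,1)&L^\infty(\T)\overline\otimes\cB(\ell^2(I))
   &\alpha\xi_{k,\rho}=\sqrt{\rho^2+\sgn\rho}\;\xi_{k,\rho/q}&\alpha&e\alpha^*\\
\bottomrule
\end{array}
\]
Here $L^\infty(\T)$ is generated by $u$. We have $\Delta(a)=a\otimes a$ and
$\Delta(e)=e\otimes e$. On the linear span $\mathcal E$ of the product basis of
$\cH\otimes\cH$,
\[
 \Delta(\gamma)=R+S,\qquad R=\gamma\otimes A,\qquad S=B\otimes\gamma .
\]
Since $\Delta(\gamma)$ is normal and $\mathcal E$ is invariant under
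$R,S,R^*,S^*$, it follows that $|\Delta(\gamma)|^2=(R^*+S^*)(R+S)$ on $\mathcal E$.

Give the vector $\xi_{k,\pm q^j}\otimes\xi_{k',\pm q^{j'}}$ the \emph{label}
$(k,j,k',j')\in\Z^4$. For $E_q(2)$ and $az+b$, the operator $\Delta(\gamma)$ is the
closure of $R+S$. For $SU_q(1,1)$, the coproduct is defined in
\cite[Section 3]{KK} by an orthonormal basis $(\Theta_{l,l',m,\rho})$ of
$\cH\otimes\cH$, with $l,l',m\in\Z$ and $\rho\in I$. The operator $\Delta(X)$ acts
on the indices $(m,\rho)$ as $X$ acts on $\xi_{m,\rho}$. We only need to know that
$\Theta_{l,l',m,\pm q^i}$ is supported on the labels with
\begin{equation}\label{eq:support}
 (k+j',\,k'-j,\,j-j')=(l+i,\,l'-i,\,m).
\end{equation}

The quantum groups $E_q(2)$ and $SU_q(1,1)$ are unimodular, with
\[
 \varphi(X)=\psi(X)=\sum_{\rho}\rho^2\langle X\xi_{0,\rho},\xi_{0,\rho}\rangle .
\]
For $az+b$ we have $\delta=|a|^2$ and
\[
 \varphi(X)=\sum_{k,\rho}q^{-2k}\rho^2\langle X\xi_{k,\rho},\xi_{k,\rho}\rangle,
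 \qquad
 \psi(X)=\sum_{k,\rho}\rho^2\langle X\xi_{k,\rho},\xi_{k,\rho}\rangle .
\]
In each case $\sigma_t^\psi$ is conjugation by $|\gamma|^{2it}$, and $\tau_t$ is
conjugation by the diagonal unitary $q^{\pm2itk}$. The sign will not matter.

\subsection{Sharp Hausdorff--Young inequalities}
The operators $R$ and $S$ translate labels by vectors $\br$ and $\bs$. These are
\begin{align*}
 \br&=(1,0,0,-1),&\bs&=(0,1,1,0)&&\text{in the unimodular cases},\\
 \br&=(1,0,0,0),&\bs&=(0,-1,1,0)&&\text{for }az+b.
\end{align*}
For $\ell\in\Z^4$, let $\cK_\ell$ be the closed span of the basis vectors with
labels in $\ell+\Z(\br-\bs)$. Put $E=\mathbf1_{\{1\}}(|\Delta(\gamma)|)$.

\begin{lemma}\label{lem:string}
For every $\ell$, we have $\Delta(u)\cK_\ell=\cK_{\ell+\br}$,
$E\cK_\ell\subset\cK_\ell$ and $\dim E\cK_\ell\le1$.
\end{lemma}

\begin{proof}
For $SU_q(1,1)$, the spaces $\cK_\ell$ correspond to the values of the left side
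of \eqref{eq:support}, and adding $\br$ increases $m$ by one. Each $\cK_\ell$ is
thus spanned by vectors $\Theta_{l,l',m,\rho}$, exactly one of which has
$|\rho|=1$. The three assertions follow.

In the other two cases, $\Delta(\gamma)$ is a direct sum of closed operators
$\cK_\ell\to\cK_{\ell+\br}$. Its polar decomposition $\Delta(u)|\Delta(\gamma)|$
splits accordingly, which gives the first two assertions. The basis of $\cK_\ell$
is indexed by $j\in\Z$. In this basis $|\Delta(\gamma)|^2$ is real and
tridiagonal, with $(j,j+1)$ entry $cq^{2j}$ for some $c>0$. If
$x,y\in E\cK_\ell$, their Wronskian $q^{2j}(x_jy_{j+1}-x_{j+1}y_j)$ does not depend
on $j$. It tends to zero as $j\to+\infty$, so $x$ and $y$ are linearly dependent.
\end{proof}

\begin{theorem}\label{thm:one}
Let $\G$ be the quantum $E_q(2)$, the real quantum $az+b$ or the extended quantum
$SU_q(1,1)$. Then $C_p(\G)=1$ for $1\le p\le2$.
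\end{theorem}

\begin{proof}
In the unimodular cases, put $P_0=\mathbf1_{\{1\}}(|\gamma|)$ and let
$m\to-\infty$. For $az+b$, put
$P_0=\mathbf1_{\{1\}}(|\gamma|)\mathbf1_{\{1\}}(|a|)$ and let $m\to+\infty$. With
$\xi=\xi_{0,1}$, define
\[
 x_m=u^mP_0,\qquad \omega_m=x_m\varphi=\langle\,\cdot\,u^m\xi,\xi\rangle,\qquad
 y_m=\lambda(\omega_m).
\]
Then $\norm{x_md^{1/p}}_p=1$, $\norm{y_m}_\infty\le1$ and
$\widehat\varphi(|y_m|^2)=1$.

\emph{The fourth moment.} Put $h_m=(\overline{\omega_m}\otimes\id)\Delta(x_m)$. By
\eqref{eq:standard},
\[
 \widehat\varphi(|y_m|^4)=\norm{y_m^*\Lambda(x_m)}^2=\varphi(h_m^*h_m).
\]
Fix a basis vector $\eta$ of $\cH$, and let $\ell$ be the label of
$\xi\otimes\eta$. The vector $\zeta=\Delta(P_0)(\xi\otimes\eta)$ lies in
$E\cK_\ell$; for $az+b$ we use here that $\Delta(|a|)$ is diagonal. Let
$f_m=u^m\xi\otimes\eta_m$ be the basis vector with label $\ell+m\br$ and positive
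signs. By Lemma \ref{lem:string}, both $\Delta(u)^m\zeta$ and $Ef_m$ lie in
$E\cK_{\ell+m\br}$, which has dimension at most one. Therefore
\begin{equation}\label{eq:rankone}
 \norm{h_m\eta}\ge|\langle h_m\eta,\eta_m\rangle|
 =|\langle\Delta(u)^m\zeta,f_m\rangle|=\norm\zeta\,\norm{Ef_m}.
\end{equation}

At the labels within a bounded distance of $\ell+m\br$, the coefficients of $R$
are bounded and those of $S$ are $O(q^{|m|})$. The small factor is $q^{j'}$ in the
unimodular cases and $q^k$ for $az+b$. Also $R^*Rf_m=(1+O(q^{2|m|}))f_m$. Hence
$\norm{|\Delta(\gamma)|^2f_m-f_m}\to0$. The point $1$ is isolated in the spectrum
of $|\Delta(\gamma)|^2$, so $\norm{Ef_m}\to1$.

Now write $\varphi=\sum_\eta w_\eta\langle\,\cdot\,\eta,\eta\rangle$ with
$w_\eta\ge0$. Fatou's lemma, \eqref{eq:rankone} and left invariance give
\begin{equation}\label{eq:fourth}
 \liminf_m\widehat\varphi(|y_m|^4)
 \ge\sum_\eta w_\eta\norm{\Delta(P_0)(\xi\otimes\eta)}^2
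 =\varphi\bigl((\omega_0\otimes\id)\Delta(P_0)\bigr)=\varphi(P_0)=1 .
\end{equation}

\emph{All exponents.} We have $\tau_t(x_m)\delta^{-it}=q^{\pm2imt}x_m$. By
\eqref{eq:standard}, $y_m$ is an eigenvector of the dual modular group, so $|y_m|$
lies in the centralizer of $\widehat\varphi$. The probability measures
$\mu_m(\Omega)=\widehat\varphi(|y_m|^2\mathbf1_\Omega(|y_m|))$ on $[0,1]$ satisfy
$\int s^2\,d\mu_m\to1$ by \eqref{eq:fourth}. Thus they converge weakly to the point
mass at $1$. It follows that $\norm{y_m}_\infty\to1$ and, for $p>1$,
\[
 \norm{\F_p(x_md^{1/p})}_{p'}^{p'}=\int s^{p'-2}\,d\mu_m(s)\longrightarrow1.
\]
Since $C_p(\G)\le1$, the theorem is proved.
\end{proof}

\subsection{Absence of group-like projections with finite Haar weight}
The maximum argument below is the one used for $az+b$ in \cite{WY}. We observe
that it covers all three cases.

\begin{theorem}\label{thm:gp}
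The quantum groups of Theorem \ref{thm:one} have no group-like projection $P$
with $\varphi(P)<\infty$.
\end{theorem}

\begin{proof}
Suppose that $P$ is such a projection. By Section \ref{sec:gp}, it preserves each
space $V_{k,j}$ spanned by the basis vectors $\xi_{k,\rho}$ with $|\rho|=q^j$. Call
a unit vector \emph{homogeneous} if it lies in some $PV_{k,j}$. Since
$\psi(P)<\infty$, the operator $|\gamma|$ is bounded on $P\cH$, and it attains its
maximum $\rho_0$ at a homogeneous vector $\xi$. Then
$P\otimes P\le\Delta(P)\le\mathbf1_{[0,\rho_0]}(|\Delta(\gamma)|)$. For every
homogeneous $\eta$ this gives
\[
 \rho_0^2\ge\norm{\Delta(\gamma)(\xi\otimes\eta)}^2
 =\rho_0^2\norm{A\eta}^2+\norm{B\xi}^2\norm{\gamma\eta}^2 .
\]
There is no cross term, because $R$ changes $k$ and $S$ does not. For $E_q(2)$ and
$az+b$ we have $\norm{A\eta}=1$ and $B\xi\ne0$, a contradiction.

For $SU_q(1,1)$ we get
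$\norm{\gamma\eta}^2+\langle e\eta,\eta\rangle=\norm{\alpha\eta}^2\le1$. This
excludes $\norm{\gamma\eta}\le1$, since then $e\eta=\eta$. Hence
$\norm{\gamma\eta}\ge q^{-1}$ and $\langle e\eta,\eta\rangle\le1-q^{-2}$. As $e$
preserves each $V_{k,j}$, we obtain $PeP\le(1-q^{-2})P$. Applying $\Delta$ and
evaluating at $\xi\otimes\xi$ yields $\langle e\xi,\xi\rangle^2\le1-q^{-2}<0$,
which is impossible.
\end{proof}

\section{Kahng's skew-matrix quantum groups}

In this section $1<p<2$. Note that $p/p'=p-1=1/(p'-1)$.

\subsection{Background}
For $k\in L^2(\R^d\times\R^d)$, define a Hilbert--Schmidt operator on $L^2(\R^d)$
and a mixed norm by
\[
 (T_k\phi)(s)=\int k(s,t)\phi(s+t)\,dt,\qquad
 \norm k_{p,p'}=\Bigl(\int\norm{k(\cdot,t)}_{p'}^p\,dt\Bigr)^{1/p}.
\]
The same notation for the mixed norm is used on $\R^{2n}\times\R$.

Kahng's quantum group \cite{Kahng} depends on a nonzero real skew-symmetric
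$n\times n$ matrix $J$, where $n\ge2$. We recall its description in the
coordinates of \cite[Section 6.1]{WY}. For $a=(x,y)\in\R^{2n}$ and $t\ne0$, put
\[
 (\pi_t(a)\phi)(s)=e^{-2\pi ity\cdot s}\,\phi\bigl(s+x+\tfrac t2Jy\bigr),
 \qquad \phi\in L^2(\R^n).
\]
This is a projective representation with Kahng's cocycle
$\exp[-2\pi i(tx\cdot y'+\frac{t^2}2Jy\cdot y')]$. For a Schwartz function $b$ on
$\R^{2n}$, a change of variables gives
\begin{equation}\label{eq:weylkernel}
 \pi_t(b):=\int b(a)\pi_t(a)\,da=T_k,\qquad
 k(s,x)=\int b\bigl(x-\tfrac t2Jy,y\bigr)e^{-2\pi ity\cdot s}\,dy .
\end{equation}
The algebra $\cM$ consists of the bounded measurable fields $X=(X_t)$ of operators
on $L^2(\R^n)$. Its Haar weight is the trace $\varphi(X)=\int|t|^n\Tr X_t\,dt$. The
coefficient of $X\in L^1(\G)\cap L^2(\G)$ is the square-integrable function
\[
 f(a,t)=|t|^n\Tr(X_t\pi_t(a)^*),\qquad\text{so that }X_t=\pi_t(f(\cdot,t)).
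\]

The dual algebra is the crossed product of $L^\infty(\R^{2n})$ by the shears
$A_t(x,y)=(x-tJy,y)$. Its elements
\[
 (Q(h)\phi)(a,r)=\int h(a,t)\phi(A_{-t}a,r-t)\,dt
\]
satisfy $\widehat\varphi(Q(k)^*Q(h))=\int h\overline k$, and $\widehat\varphi$ is a
trace. Slicing the multiplicative unitary gives the Fourier transform
\begin{equation}\label{eq:fourier}
 \F(X)=Q(h),\qquad h(a,t)=e^{-2\pi itx\cdot y}f(-A_{-t}a,-t).
\end{equation}

For almost every $y$ we have $Jy\ne0$, and we can write $x=z+sJy$ with
$z\perp Jy$. The pair $o=(y,z)$ specifies an orbit, on which $A_{-t}$ acts by
$s\mapsto s+t$. Moreover $da=ds\,d\nu(o)$, where $d\nu=|Jy|\,dz\,dy$. Put
$h_o(s,t)=h(z+sJy,y,t)$. In the variables $(s,s+r)$, the operator $Q(h)$ acts on
the orbit $o$ as $T_{h_o}\otimes1$. Hence
\begin{equation}\label{eq:orbits}
 \norm{Q(h)}_r^r=\int\norm{T_{h_o}}_r^r\,d\nu(o)\qquad(1\le r<\infty),
\end{equation}
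the normalization being fixed by the case $r=2$.

\subsection{Beckner's inequality for matrix-valued functions}
Let $\Phi(Y)=\Tr|Y|^{p'}$ on $M_N(\C)$. Denote by $\Phi'(Y)[Z]$ and $\Phi''(Y)[Z]$
the first two derivatives of $t\mapsto\Phi(Y+tZ)$ at $t=0$, for real $t$.

\begin{lemma}\label{lem:local}
The function $\Phi$ is $C^2$. The quantity
$\Gamma(Y,Z)=\Phi''(Y)[Z]-(p-1)\Phi''(Y)[iZ]$ is nonnegative, and
\[
 (2-p)\,\bigl(\Phi'(Y)[Z]\bigr)^2\le\Phi(Y)\,\Gamma(Y,Z).
\]
\end{lemma}

\begin{proof}
We have $2\Phi(Y)=\Tr|\widetilde Y|^{p'}$ with
$\widetilde Y=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$, so
$\Phi$ is $C^2$. By the singular value decomposition, assume $Y=\diag(s_i)\ge0$.
Write $Z=H+iK$ with $H,K$ Hermitian. Conjugation by
$2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ turns
$\widetilde Y$ into $\left(\begin{smallmatrix}Y&0\\0&-Y\end{smallmatrix}\right)$
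and $\widetilde Z$ into
$\left(\begin{smallmatrix}H&-iK\\iK&-H\end{smallmatrix}\right)$. Thus
$\Phi'(Y)[Z]=p'\sum_is_i^{p'-1}H_{ii}$, and \eqref{eq:DK} gives
\[
 \Phi''(Y)[Z]=p'\sum_{i,j}\bigl(a_{ij}|H_{ij}|^2+b_{ij}|K_{ij}|^2\bigr),\qquad
 a_{ij}=\frac{s_i^{p'-1}-s_j^{p'-1}}{s_i-s_j},\quad
 b_{ij}=\frac{s_i^{p'-1}+s_j^{p'-1}}{s_i+s_j},
\]
with both quotients extended by continuity. If $s_i/s_j=e^{2v}>1$, then
$a_{ij}/b_{ij}=\tanh((p'-1)v)/\tanh v$. This lies in $[1,p'-1]$, because $\tanh$ is
increasing and concave on $[0,\infty)$. So $(p-1)a_{ij}\le b_{ij}\le a_{ij}$ for
all $i,j$.

Replacing $Z$ by $iZ$ exchanges $|H_{ij}|$ and $|K_{ij}|$. Therefore every
$|H_{ij}|^2$ and $|K_{ij}|^2$ has a nonnegative coefficient in $\Gamma(Y,Z)$.
Keeping only the diagonal of $H$, we get
\[
 \Gamma(Y,Z)\ge p'(p'-p)\sum_is_i^{p'-2}H_{ii}^2
 =(2-p)\,{p'}^2\sum_is_i^{p'-2}H_{ii}^2 .
\]
The Cauchy--Schwarz inequality completes the proof.
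\end{proof}

\begin{theorem}\label{thm:matrix}
Every continuous, compactly supported $F:\R^d\to\cS^{p'}$ satisfies
\[
 \Bigl(\int\norm{\widehat F(\xi)}_{p'}^{p'}\,d\xi\Bigr)^{1/p'}
 \le B_p^d\Bigl(\int\norm{F(t)}_{p'}^p\,dt\Bigr)^{1/p}.
\]
\end{theorem}

\begin{proof}
\emph{The flow.} Let $P$ be a polynomial in one variable with coefficients in
$M_N(\C)$, and let $G$ be a standard Gaussian variable. For $0\le s\le1$,
$w\in\C$ and $x\in\R$, put
\[
 P_s(w)=\E\,P(w+\sqrt{ps}\,G),\qquad
 \phi(s,x)=\E\,\Phi\bigl(P_s(x+i\sqrt{(p-1)s}\,G)\bigr).
\]
We use the heat equation in the form
$\frac d{ds}\E\,g(\sqrt{cs}\,G)=\frac c2\,\E\,g''(\sqrt{cs}\,G)$. All functions
below grow polynomially together with the derivatives involved, so we may
differentiate under the expectations.

First, $\partial_sP_s=\frac p2P_s''$. Next, let $Y,Z,C$ be the values of
$P_s,P_s',P_s''$ at $x+i\sqrt{(p-1)s}\,G$. The chain rule gives
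\begin{align*}
 \phi_x&=\E\,\Phi'(Y)[Z],\\
 \phi_{xx}&=\E\bigl(\Phi''(Y)[Z]+\Phi'(Y)[C]\bigr),\\
 2\phi_s&=p\,\E\,\Phi'(Y)[C]+(p-1)\,\E\bigl(\Phi''(Y)[iZ]-\Phi'(Y)[C]\bigr).
\end{align*}
The terms in $C$ cancel in the difference, and
$\phi_{xx}-2\phi_s=\E\,\Gamma(Y,Z)\ge0$. Lemma \ref{lem:local} and the
Cauchy--Schwarz inequality give $(2-p)\phi_x^2\le\phi\cdot(\phi_{xx}-2\phi_s)$. For
$\varepsilon>0$, the function $U=(\phi+\varepsilon)^{p-1}$ therefore satisfies
\[
 U_{xx}-2U_s=(p-1)(\phi+\varepsilon)^{p-2}
 \Bigl(\phi_{xx}-2\phi_s-(2-p)\frac{\phi_x^2}{\phi+\varepsilon}\Bigr)\ge0 .
\]
Hence $s\mapsto\E\,U(s,\sqrt{1-s}\,G)$ is nonincreasing. Comparing $s=1$ with
$s=0$ and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:gauss}
 \bigl(\E\norm{P_1(i\sqrt{p-1}\,G)}_{p'}^{p'}\bigr)^{1/p'}
 \le\bigl(\E\norm{P(G)}_{p'}^p\bigr)^{1/p}.
\end{equation}

\emph{Change of variables.} Let $F(t)=P(t)e^{-t^2/(2p)}$. Completing the square
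gives $\widehat F(\xi)=\sqrt{2\pi p}\,e^{-2\pi^2p\xi^2}P_1(-2\pi ip\xi)$.
Consequently
\begin{align*}
 \int\norm{F(t)}_{p'}^p\,dt&=(2\pi)^{1/2}\,\E\norm{P(G)}_{p'}^p,\\
 \int\norm{\widehat F(\xi)}_{p'}^{p'}\,d\xi
 &=(2\pi p)^{p'/2}(2\pi pp')^{-1/2}\,\E\norm{P_1(i\sqrt{p-1}\,G)}_{p'}^{p'} .
\end{align*}
Since $(2\pi p)^{1/2}(2\pi pp')^{-1/(2p')}(2\pi)^{-1/(2p)}=B_p$, inequality
\eqref{eq:gauss} is the theorem for this $F$.

\emph{The general case.} Polynomials are dense in $L^p$ of the Gaussian measure,
so the functions $F$ above are dense in $L^p(\R;M_N(\C))$. The inequality passes
to the limit by the classical Hausdorff--Young inequality, applied entrywise.
Compressing by an increasing sequence of finite-rank projections gives the theorem
for $d=1$, by monotone convergence. For $d>1$, transform one variable at a time.
After each step, Minkowski's inequality moves the new $L^p$ integral outside the
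remaining $L^{p'}$ integrals.
\end{proof}

\subsection{A sharp estimate for integral operators}

\begin{proposition}\label{prop:kernel}
For $k\in L^2(\R^d\times\R^d)$, we have $\norm{T_k}_{p'}\le B_p^d\norm k_{p,p'}$.
\end{proposition}

\begin{proof}
If the right side is finite, truncation and mollification approximate $k$ in both
$\norm\cdot_2$ and $\norm\cdot_{p,p'}$. Since $\norm{T_k}_{p'}\le\norm k_2$, we may
assume that $k$ is continuous with compact support.

Put $k_t=k(\cdot,t)$ and $(u_t\phi)(s)=\phi(s+t)$, so that $T_k=\int k_tu_t\,dt$.
Let $\Pi_R=\mathbf1_{[-R,R]^d}(D)$, and consider
\[
 F(t)=\Pi_Rk_tu_t .
\]
This function has compact support and is continuous in the Hilbert--Schmidt norm.
By \eqref{eq:KSS}, $\norm{F(t)}_{p'}\le(2R)^{d/p'}\norm{k_t}_{p'}$.

Let $e_\xi$ be multiplication by $e^{2\pi i\xi\cdot s}$. From
$e_\xi u_te_\xi^*=e^{-2\pi it\cdot\xi}u_t$ we get
$\widehat F(\xi)=\Pi_Re_\xi T_ke_\xi^*$. Fix $0<L<R$. For $\xi\in[-(R-L),R-L]^d$ we
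have $e_\xi^*\Pi_Re_\xi\ge\Pi_L$, and hence
$\norm{\widehat F(\xi)}_{p'}\ge\norm{\Pi_LT_k}_{p'}$. Theorem \ref{thm:matrix} now
gives
\[
 (2R-2L)^{d/p'}\norm{\Pi_LT_k}_{p'}\le B_p^d\,(2R)^{d/p'}\norm k_{p,p'} .
\]
Let $R\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Sharp Hausdorff--Young inequality}

\begin{theorem}\label{thm:kahng}
Let $\G$ be Kahng's skew-matrix quantum group. Then $C_p(\G)=B_p^{2n+1}$ for
$1<p<2$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Apply Proposition \ref{prop:kernel} with $d=n$ to the kernel
\eqref{eq:weylkernel}, and then the scalar case of Theorem \ref{thm:matrix} in the
variable $y$. For $b\in C_c^\infty(\R^{2n})$, this gives the Weyl inequality of
\cite{QX}:
\[
 \norm{\pi_t(b)}_{p'}\le B_p^n\norm k_{p,p'}\le B_p^{2n}|t|^{-n/p'}\norm b_p .
\]
By density it suffices to consider $X\in L^1(\G)\cap L^2(\G)$. Let $f$ be its
coefficient. Since
$\int f(a,t)\overline{b(a)}\,da=|t|^n\Tr(X_t\pi_t(b)^*)$, H\"older's inequality
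yields $\norm{f(\cdot,t)}_{p'}\le B_p^{2n}|t|^{n/p}\norm{X_t}_p$. Integrating in
$t$, we obtain $\norm f_{p,p'}\le B_p^{2n}\norm X_p$.

The function $h$ in \eqref{eq:fourier} has the same mixed norm as $f$, because the
shears preserve measure. By \eqref{eq:orbits}, Proposition \ref{prop:kernel} with
$d=1$, and Minkowski's inequality,
\[
 \norm{\F(X)}_{p'}
 \le B_p\Bigl(\int\norm{h_o}_{p,p'}^{p'}\,d\nu(o)\Bigr)^{1/p'}
 \le B_p\norm h_{p,p'}\le B_p^{2n+1}\norm X_p .
\]

\emph{Lower bound.} Write $g(v)=e^{-\pi|v|^2}$ in any dimension $d$, so that
$\widehat g=g$ and $\int g^r=r^{-d/2}$. Put $\kappa=n+\frac12$. For
$\varepsilon>0$, define $X^\varepsilon$ by
\[
 X^\varepsilon_t=g(t/\varepsilon)\,m_t\,g(D)\,m_t,\qquad m_t(s)=g(ts)^{1/2}.
\]
By \eqref{eq:mcm}, $X^\varepsilon$ lies in every $L^r(\G)$, and
\begin{equation}\label{eq:X}
 \norm{X^\varepsilon}_p^p
 \le\int|t|^n\,g(t/\varepsilon)^p\,|t|^{-n}p^{-n}\,dt=\varepsilon p^{-\kappa}.
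\end{equation}
We have $m_tg(D)m_t=T_k$ with $k(s,x)=g(x)g(tx/2)g(ts+tx/2)$. Comparison with
\eqref{eq:weylkernel} shows that the coefficient of $X^\varepsilon$ is
\[
 e^{-\pi itx\cdot y}\,g(t/\varepsilon)\,g(x_t)\,g(tx_t/2)\,g(y),
 \qquad x_t=x+\tfrac t2Jy .
\]
By \eqref{eq:fourier}, $\F(X^\varepsilon)=Q(h^\varepsilon)$, where
$|h^\varepsilon|\le1$ and $h^\varepsilon(a,\varepsilon t)\to g(a)g(t)$ pointwise as
$\varepsilon\to0$.

We pair this with an operator of the same form. Let $b=g^{(p'-1)/2}$ on $\R^{2n}$,
and let $c$ be the Gaussian on $\R$ with $\widehat c=g^{p'-1}$. Put
\[
 Y^\varepsilon=Q(k^\varepsilon),\qquad
 k^\varepsilon(a,t)=b(a)\,c(t/\varepsilon)\,b(A_{-t}a).
\]
On the orbit $o$, this operator is $b_o\,\varepsilon\widehat c(\varepsilon D)\,b_o$,
where $b_o$ is the restriction of $b$. Since $(p'-1)p=p'$, \eqref{eq:mcm} and
\eqref{eq:orbits} give
\begin{equation}\label{eq:Y}
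 \norm{Y^\varepsilon}_p^p
 \le\int b(a)^{2p}\,da\int\bigl(\varepsilon\widehat c(\varepsilon\xi)\bigr)^p\,d\xi
 =\varepsilon^{p-1}{p'}^{-\kappa}.
\end{equation}
Dominated convergence, with majorant $b(a)c(t)$, and Parseval's identity give
\[
 \frac1\varepsilon\,\widehat\varphi\bigl((Y^\varepsilon)^*\F(X^\varepsilon)\bigr)
 =\iint h^\varepsilon(a,\varepsilon t)\,k^\varepsilon(a,\varepsilon t)\,da\,dt
 \longrightarrow\int_{\R^{2n}}gb^2\int_\R gc={p'}^{-\kappa}.
\]
By H\"older's inequality, \eqref{eq:X} and \eqref{eq:Y}, the left side has modulus
at most $C_p(\G)(pp')^{-\kappa/p}$. Therefore
$C_p(\G)\ge p^{\kappa/p}{p'}^{-\kappa/p'}=B_p^{2n+1}$.
\end{proof}

Since $B_p<1$, Section \ref{sec:gp} shows that Kahng's quantum groups have no
group-like projection with finite Haar weight either.

\end{document}
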